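\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cc}{\mathfrak c}
\newcommand{\cL}{\mathcal L}
\newcommand{\cut}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{Exponential return times in the square-free numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the stationary process of square-free numbers obeys the exponential limit law for return and hitting times. The law holds at almost every point, along the full sequence of cylinders, and the successive visits converge to a Poisson process. The process has zero entropy and discrete spectrum. To our knowledge, this behavior of cylinders was previously known in zero entropy only for a process built for the purpose.
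\end{abstract}
\maketitle

\section{Introduction}

The waiting time for a long word in a sufficiently mixing process is approximately exponential, see \cite{Pi,GS,AS}. A part of this conclusion survives under positive entropy alone: Downarowicz and Lacroix \cite{DL} proved that the exponential distribution function then asymptotically dominates those of the hitting times of most long words.

The classical zero-entropy processes behave differently. Circle rotations and simple rank-one constructions lead to piecewise linear limit laws \cite{CF,CK}. Grzegorek and Kupsa \cite{GK} showed that the dividing line is not entropy. They constructed a weakly mixing zero-entropy process with the exponential law at almost every point, along the full sequence of cylinders. The construction puts in the required independence by hand, in the form of long concatenations of independent blocks. In the smooth setting, Auer \cite{Au} obtained Poisson laws for systems which lack the usual features of chaos, by means of a product structure with a hyperbolic component.

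We ask whether the phenomenon of \cite{GK} occurs in a zero-entropy process which is given in advance, and whether it is compatible with the complete absence of mixing. We answer both questions by proving it for the square-free numbers. Their word frequencies were found by Mirsky \cite{Mi}. The resulting process, studied in \cite{Gr,Sa,CS,ALR}, is isomorphic to a rotation of a compact group.

Earlier work on long words of this process concerns the number of ones, which is asymptotically Gaussian \cite{GMR}, and the frequency of long runs of zeros \cite{Ce,Ji}. The closest arithmetic results on Poisson statistics are those of Hooley \cite{Hoo}, Kurlberg and Rudnick \cite{KR}, and Granville and Kurlberg \cite{GrK}. They deal with sets defined by a separate condition at each prime, whose correlations factor over the primes. Our cylinders are not of this form, because a zero in a word does not tell which prime is responsible for it. This ambiguity is the source of randomness in our proof.

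The main theorem is stated in Section~\ref{s:main}, and Section~\ref{s:model} sets up a finite model. In Section~\ref{s:words} we show that the mean return time of a typical word of length $n$ exceeds the period of the sieve by all primes below $\sqrt n$. We then resample the residues of larger primes, which creates and destroys occurrences of the word. Sections~\ref{s:shared} and~\ref{s:equi} contain the estimates showing that occurrences are affected one at a time and are created at a nearly constant rate. The Poisson law is deduced in Section~\ref{s:poisson}. The appendix contains a counting argument on which both estimates rest.

\section*{Acknowledgments}
Several ideas are borrowed. The last step is Stein's method of exchangeable pairs, in the form described in \cite{CDM}. The orthogonal decompositions are those of Hoeffding \cite{Hoe} and Efron and Stein \cite{ES}. Section~\ref{s:equi} follows the principle that limited independence together with noise can replace full independence, known from \cite{HaLV}. Viewing the occurrences of a word as a random thinning of a denser set goes back to \cite{DL}.

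\section{Preliminaries and the main theorem}\label{s:main}

The letter $p$ always denotes a prime. Let $\Omega=\prod_p\ZZ/p^2\ZZ$, with Haar measure $\PP$ and expectation $\EE$. The integers are embedded in $\Omega$ diagonally. We say that $p$ \emph{covers} an integer $i$ at $y\in\Omega$ if $y_p+i\equiv0\pmod{p^2}$. Define $\varphi:\Omega\to\{0,1\}^\NN$ by letting $\varphi(y)_i=1$ exactly when no prime covers $i$. Then $\varphi(y+1)=T\varphi(y)$, where $T$ is the shift.

Let $\mu$ be the image of $\PP$ under $\varphi$. The system $(\{0,1\}^\NN,T,\mu)$ is the \emph{square-free process}. As a factor of an ergodic rotation, it is ergodic and has zero entropy and discrete spectrum. By Mirsky's theorem (\cite{Mi}, see also \cite{ALR}), every word $u$ appears in the indicator sequence of the square-free numbers with frequency $\mu([u])$, where $[u]$ is the cylinder given by $u$.

Write $x\cut n=x_0\ldots x_{n-1}$ and $\tau_B(z)=\min\{d\ge1:T^dz\in B\}$. For $B=[x\cut n]$, the distribution functions of the rescaled hitting and return times are
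\[
\Phi_{x,n}(t)=\mu\{\mu(B)\tau_B\le t\},\qquad
\tilde\Phi_{x,n}(t)=\mu\{\mu(B)\tau_B\le t\mid B\}.
\]

\begin{thm}\label{main}
Let $\mu$ be the measure of the square-free process. For $\mu$-almost every $x$, the point process
\[
\big\{d\cdot\mu([x\cut n]):\ d\ge1,\ T^dz\in[x\cut n]\big\},
\]
where $z$ has distribution $\mu$, converges in distribution as $n\to\infty$ to the Poisson process of intensity one on $(0,\infty)$. Consequently,
\[
\lim_{n\to\infty}\Phi_{x,n}(t)=\lim_{n\to\infty}\tilde\Phi_{x,n}(t)=1-e^{-t},\qquad t\ge0.
\]
\end{thm}

The assertion on $\tilde\Phi_{x,n}$ follows from the one on $\Phi_{x,n}$, since by \cite{HLV} an exponential limit of parameter one for hitting times implies the same limit for return times. Integrating it over $x$ and applying Mirsky's theorem gives a statement about the integers.

\begin{cor}
For an integer $N\ge1$, consider the pattern of square-free numbers in $[N,N+n)$. Let $\delta_n(N)$ be its frequency, and let $R_n(N)$ be the least $d\ge1$ such that $[N+d,N+d+n)$ has the same pattern. For every $t\ge0$, the natural density of $\{N:\delta_n(N)R_n(N)\le t\}$ tends to $1-e^{-t}$ as $n\to\infty$.
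\end{cor}

Our proof is specific to squares. It does not cover the cube-free numbers, and we claim no rate of convergence.

Throughout the proof, $n$ is large and all estimates are uniform in the other variables. The letter $\gamma$ denotes a positive absolute constant which may change from line to line, and $\|\cdot\|$ is the $L^2$-norm. We use Chernoff's bound in the following form. If $X_i\in[0,R]$ is an adapted sequence whose conditional means have sum at most $\lambda$, then
\begin{equation}\label{chernoff}
\PP\Big(\sum X_i\ge t\Big)\le(e\lambda/t)^{t/R}.
\end{equation}

\section{A finite model of the process}\label{s:model}

\subsection{Sieving a window}
Put $W=\{0,\ldots,n-1\}$ and
\begin{gather*}
\ell=\log n,\qquad m=\sqrt n/\ell,\qquad \Delta=m\sqrt\ell,\\
L=\ell^{1/20},\qquad j=\lceil m/L^2\rceil,\qquad k=\lceil m/L^4\rceil.
\end{gather*}
Note that $k\log\ell=o(j)$, $j=o(m/L)$ and $m\log\ell=o(\Delta)$.

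A prime is \emph{small} if $p^2\le n/\ell$, \emph{medium} if $n/\ell<p^2<n$, and \emph{large} if $\sqrt n\le p\le n^5$. A large prime is \emph{far} if $p>L\sqrt n$. By the prime number theorem, the residues of the small primes take $e^{O(\Delta)}$ joint values, there are $O(m)$ medium primes and $O(Lm)$ primes below $L\sqrt n$, and
\begin{gather*}
Q:=\prod_{p^2<n}p^2=e^{(2+o(1))\sqrt n},\\
\sum_{p^2>n/\ell}\frac n{p^2}=O(\Delta),\qquad
\sum_{p\text{ large}}\frac n{p^2}\sim2m,\qquad
\sum_{p\text{ far}}\frac n{p^2}\sim\frac{2m}L.
\end{gather*}
For $1\le i=O(m)$ we have
\begin{equation}\label{binom}
\frac1{i!}\le\ell^{O(m)}n^{-i/2},\qquad
\sum_{t\le i}\binom nt\le\Big(\frac{en}i\Big)^i\le\ell^{O(m)}n^{i/2}.
\end{equation}
If $k\le i\le2k$, then $\ell^{O(m)}$ can be replaced here by $\ell^{O(k)}$.

Let $F=F(y)$ be the set of elements of $W$ covered by no small prime. For fixed $R$, the small primes above $R$ cover at most $n/R+\sqrt n$ elements. Hence $|F|=(\sigma+o(1))n$ for every $y$, where $\sigma=6/\pi^2$.

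The \emph{trace} $B_p(y)$ of a medium or large prime is the set of elements of $F$ covered by $p$. It has at most $\ell+1$ elements. We call $p$ \emph{null}, \emph{single} or \emph{multiple} at $y$ when its trace has no element, one element, or more. The element in the trace of a single prime is called its \emph{point}. Given the residues of the small primes, the traces are independent. A large prime is never multiple. It is single with probability $|F|/p^2$, and then its point is uniform on $F$.

Let $S(y)$ be the set of elements of $W$ covered by the primes up to $n^5$, and let $S^*=S(y)\cap F$ be the union of the traces. Put
\[
\nu(y)=\sum_p\min(2,|B_p(y)|),\qquad \beta=|F|\sum_{p\text{ far}}p^{-2}\asymp m/L.
\]
We denote by $\bar\nu$ the conditional mean of $\nu$ given the residues of the small primes.

A far prime \emph{touches} $y$ if it covers an element of $[0,4n)$ at $y$. For a set $J$ of far primes, $\chi_J(y)$ is the indicator that all of them touch $y$. The number of far primes which touch both $y$ and $y'$ is denoted by $\sh(y,y')$.

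\subsection{Averages along the orbit}
For an integer $H\ge1$ and a function $g$ on $\Omega$, define the seminorm
\[
\|g\|_H=\Big\|\frac1H\sum_{0\le d<H}g(y+d)\Big\|.
\]
For real $g$ we have $\|g\|_H^2=\sum_dK_H(d)\,\EE\, g(y)g(y+d)$, where $K_H(d)=(H-|d|)_+/H^2$. Since $K_H$ is the law of the difference of two independent uniform elements of $[0,H)$,
\begin{equation}\label{kernel}
\sum_{d\equiv d_0\ (\mathrm{mod}\ q)}K_H(d)\le\frac2{\min(q,H)}.
\end{equation}
If $H'$ is a multiple of $H$, then $\|g\|_{H'}\le\|g\|_H$. Hence, for nonnegative $g$ and $g'$,
\begin{equation}\label{pairs}
\sum_{|d|\le H'/2}\EE\, g(y)g'(y+d)\le2H'\|g\|_H\|g'\|_H.
\end{equation}

Let $\EE_p$ denote integration over the coordinate $y_p$, and put $\EE_D=\prod_{p\in D}\EE_p$. These orthogonal projections commute with each other and with translations. The operator
\[
\cL=\sum_{p\text{ far}}(1-\EE_p)
\]
has nonnegative integer eigenvalues. The average of $\EE_D$ over all sets $D$ of far primes equals $2^{-\cL}$.

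\section{Analysis of typical words}\label{s:words}

\subsection{The size of a cylinder}
Let $G$ be the set of $y\in\Omega$ with the following properties, where $C_0$ and $C_1$ are suitable absolute constants.
\begin{itemize}
\item[(G1)] For every small $p$, only one class modulo $p^2$ has all its elements from $W$ in $S(y)$.
\item[(G2)] We have $|S^*|\le C_0\Delta$ and $\sum_p|B_p|\le|S^*|+\ell^3$. Every nonzero integer is a difference of two elements of $S^*$ in at most $\ell^3$ ways.
\item[(G3)] There is a set $S^\times\subseteq S^*$ with $|S^\times|\le C_1\Delta/\ell$, such that for every medium $p$, any two distinct elements of $S^*\setminus S^\times$ which are congruent modulo $p^2$ belong to $B_p$.
\item[(G4)] The number $\nu$, the number of single large primes and the number of single far primes are within $n^{0.3}$ of their conditional means given the residues of the small primes.
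\end{itemize}
On $G$ there are at least $m$ single large primes and $(1+o(1))\beta$ single far primes.

\begin{lem}\label{good}
$\PP(G)\ge1-n^{-4}$.
\end{lem}
\begin{proof}
Fix a small $p$, its residue $y_p$, and a class modulo $p^2$ not covered by $p$. Take the first $h=\lfloor\ell\rfloor$ elements of this class in $W$. A prime $r\ne p$ covers at most $h/r^2+1$ of them. Since $\sum_rr^{-2}<0.46$, the primes $r\le h$ cover at most $h/2$ of them. A prime $r>h$ covers at most one, and the probabilities that it does so have sum at most $1$. By \eqref{chernoff}, all $h$ elements are covered with probability at most $(2e/h)^{h/2}$. This is smaller than any fixed power of $1/n$, so a union bound settles (G1).

Now fix the residues of the small primes. Property (G4) follows from Bernstein's inequality, and the bound on $|S^*|$ from \eqref{chernoff}. Reveal the traces in increasing order of the primes, stopping if their union exceeds $C_0\Delta$ elements. For a set $\mathcal D$ of integers, let $X(\mathcal D)$ count the pairs $(p,z)$ such that $z\in B_p$ and $z-z'\in\mathcal D$ for some $z'$ in an earlier trace. The increments of this count are at most $\ell+1$, and their conditional means have sum $O(|\mathcal D|\Delta^2/n)=O(|\mathcal D|/\ell)$.

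By \eqref{chernoff}, we may assume that $X(\{s,-s\})\le\ell^3/4$ for all $0\le s<n$. The case $s=0$ gives the second part of (G2). A number $0<s<n$ is divisible by the square of at most one medium prime. So at most $\ell$ pairs with difference $s$ lie within a trace, and there are at most $2X(\{s,-s\})$ other such pairs. This gives the third part.

Finally, let $\mathcal D$ consist of the nonzero multiples of squares of medium primes in $(-n,n)$. Then $|\mathcal D|=O(\Delta)$, so we may assume that $X(\mathcal D)\le C_1\Delta/\ell$. Let $S^\times$ be the set of the elements $z$ counted here. Two distinct elements of $S^*\setminus S^\times$ which are congruent modulo $p^2$ first appear in the same trace $B_{p'}$. Their difference is divisible by $p^2$ and by $p'^2$, hence $p'=p$. Each event that we discarded has probability smaller than any fixed power of $1/n$.
\end{proof}

\begin{lem}\label{rigid}
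Let $y,y'\in G$ and $S(y)=S(y')$. Then $y_p=y'_p$ for all small primes, and for all but $o(m)$ of the primes which are multiple at $y'$.
\end{lem}
\begin{proof}
The first claim follows from (G1). Hence $y$ and $y'$ have the same $F$ and $S^*$. If $p$ is multiple at $y'$ and $y'_p\ne y_p$, then $B_p(y')$ meets $S^\times(y)$, by (G3). By (G2), this happens for at most $|S^\times(y)|+\ell^3=o(m)$ primes.
\end{proof}

Put $e_h=\int\min(2,x_0+\dots+x_{h-1})\,d\mu(x)$, with $e_0=0$, and
\[
\cc=2\sum_{h\ge1}(e_h-e_{h-1})\big(\sqrt h-\sqrt{h-1}\big).
\]

\begin{lem}\label{constant}
We have $\bar\nu=(2\cc+o(1))m$ for every $y$, and $\cc>2.055$.
\end{lem}
\begin{proof}
Let $e(u)$, $u\ge0$, interpolate the numbers $e_h$ linearly. A large prime contributes $|F|/p^2=(1+o(1))e(n/p^2)$ to $\bar\nu$.

Fix $K$ and consider a medium prime with $p^2\ge n/K$. Put $h=\lfloor n/p^2\rfloor$. The class of $i\in[0,p^2)$ has $h+1$ elements in $W$ if $i<n-hp^2$, and $h$ elements otherwise. Sieve first by the primes up to a fixed $R$ only. The number $p^2$ is invertible modulo the period of this sieve. So, as $i$ runs over a period, the pattern at $i,i+p^2,i+2p^2,\ldots$ has the same distribution as the pattern at consecutive integers. The primes above $R$ cause an error $O(K/R)+o(1)$. As $R$ is arbitrary, $p$ contributes $e(n/p^2)+o(1)$.

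The primes with $p^2<n/K$ contribute $O(m/\sqrt K)$ in total. As $K$ is arbitrary, the prime number theorem gives
\[
\frac{\bar\nu}{2m}\to\int_0^\infty e(t^{-2})\,dt=\int_0^\infty e'(u)u^{-1/2}\,du=\cc.
\]
Let $\sigma_3=\prod_p(1-3/p^2)<\frac14\cdot\frac23=\frac16$. Four consecutive ones never occur, so
\[
e_1=\sigma,\quad e_2=2\sigma,\quad e_3=3\sigma-\sigma_3,\quad e_4=4\sigma-4\sigma_3.
\]
All terms in the series for $\cc$ are nonnegative, and the first four give
$\cc\ge4\sigma-2\sigma_3(6-2\sqrt3-\sqrt2)>2.055$.
\end{proof}

We identify a word of length $n$ with its set of zeros $S\subseteq W$. Let $C_S\subseteq\Omega$ be the preimage of its cylinder under $\varphi$, and put $\mu_S=\PP(C_S)$. Let $f_S$ be the indicator of $\{y\in G:S(y)=S\}$. By Lemma~\ref{rigid}, $F$, $S^*$, $\bar\nu$ and $\beta$ are constant on the support of $f_S$.

We say that a statement holds for \emph{typical} $S$ if the sum of $\mu_S$ over the exceptions is $O(n^{-2})$. Markov's inequality takes the following form.

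\begin{fct}\label{markov}
If $\varepsilon_S\ge0$ and $\sum_S\varepsilon_S\le\varepsilon$, then $\varepsilon_S\le n^2\varepsilon\mu_S$ for typical $S$.
\end{fct}

\begin{pro}\label{size}
For typical $S$, we have $\mu_S>0$ and $\EE|f_S-\one_{C_S}|\le\mu_S/n$. Moreover, for every $y$ with $f_S(y)=1$,
\[
\log(1/\mu_S)=\tfrac12\nu(y)\ell+O(\Delta)=(\cc+o(1))\sqrt n.
\]
\end{pro}
\begin{proof}
Some prime above $n^5$ covers an element of $W$ with probability at most $n^{-4}$. So $\sum_S\EE|f_S-\one_{C_S}|\le3n^{-4}$, and Fact~\ref{markov} gives the first claim.

Suppose $f_S\ne0$, and fix the residues of the small primes determined by $S$. By (G2), a given medium prime is multiple with trace in $S^*$ with probability at most $\ell^4/p^2\le\ell^5/n$. The probabilities that the medium and large primes are single with point in $S^*$ have sum $O(\Delta^2/n)<1$. Thus the event that $S(y)=S$, with $a$ single and $b$ multiple primes, has probability at most $2^{O(m)}(\ell^5/n)^b/a!$. On $G$ we have $a+2b=\bar\nu+O(n^{0.3})$. By \eqref{binom},
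\[
\EE f_S\le e^{O(\Delta)}n^{-\bar\nu/2}.
\]
On the other hand, $S$ is determined by the residues of the small primes, the $b$ multiple primes with their residues, and a set of at most $a$ points. For given $a,b$, there are at most $e^{O(\Delta)}n^{b+a/2}$ choices. Hence the sum of $n^{-\bar\nu/2}$ over all $S$ with $f_S\ne0$ is at most $e^{O(\Delta)}$. By Fact~\ref{markov}, $\mu_S\ge e^{-O(\Delta)}n^{-\bar\nu/2}$ for typical $S$. It remains to use (G4) and Lemma~\ref{constant}.
\end{proof}

From now on, $S$ ranges only over the sets satisfying Proposition~\ref{size}. Let $H_S$ be the power of $2$ such that $1/(2n)<H_S\mu_S\le1/n$. It takes $O(\sqrt n)$ values.

\subsection{Cells}
Let $D$ be a set of medium and large primes, which we think of as deleted from the sieve. A \emph{$D$-cell} $w\subseteq\Omega$ is a nonempty set obtained by prescribing
\begin{itemize}
\item the residues of the small primes,
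\item the set $\mathcal B$ of multiple primes outside $D$, and their residues,
\item the set $\mathcal A$ of single medium primes outside $D$, and the set $Y$ of their points.
\end{itemize}
A cell is a union of classes modulo $Q$. Put $a=|\mathcal A|$, $b=|\mathcal B|$ and $\rho(w)=n^{-b-a/2}$. The count in the preceding proof gives
\begin{equation}\label{rho}
\sum_w\rho(w)\le e^{O(\Delta)}.
\end{equation}

Let $Z_D(y)$ be the multiset of points of the single large primes outside $D$. Write $\one_{w,Z}$ for the indicator of $\{y\in w:Z_D(y)=Z\}$. For a multiset $Z$ of size $M$ in $F$, let $\pr(Z)$ be the probability that $M$ independent uniform elements of $F$ form $Z$. Inspection of (G1)--(G4) gives the following symmetry.

\begin{fct}\label{symmetry}
The value $f_S(y)$ is determined by the $\emptyset$-cell of $y$, the multiset $Z_\emptyset(y)$, and the number of single far primes.
\end{fct}

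We call a triple $(w,M,H)$ \emph{admissible} if $a+2b+M\le3\cc m$, every nonzero integer is a difference of two elements of $Y$ in at most $\ell^3$ ways, and
\begin{equation}\label{admissible}
H\ge e^{2.05\sqrt n},\qquad H\ge n^{b+(a+M)/2+k/4}.
\end{equation}

\begin{fct}\label{delete}
Let $f_S(y)=1$, and let $w$ be the $D$-cell of $y$. If at least $k$ primes of $D$ are single at $y$, then $(w,|Z_D(y)|,H_S)$ is admissible.
\end{fct}

Indeed, here $a+2b+|Z_D(y)|\le\nu(y)-k$ and $\Delta=o(k\ell)$. So the fact follows from Proposition~\ref{size}, Lemma~\ref{constant} and (G2).

The next estimate bounds the frequency with which a cell and a multiset repeat along an orbit. It is proved in the appendix.

\begin{pro}\label{collision}
Let $w$ be a $D$-cell, let $(w,M,H)$ be admissible, and let $i\in\{0,j\}$. Then
\[
\sum_{|Z|=M}\frac1{\pr(Z)}\sum_{|J|=i}\|\one_{w,Z}\chi_J\|_H^2
\le\ell^{O(k)}e^{-2i}\,\PP(w)^2+e^{-\gamma L^2\Delta}\rho(w)^2,
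\]
where $J$ ranges over sets of far primes outside $D$.
\end{pro}

\section{Primes shared by two occurrences}\label{s:shared}

Let $\tilde C_S$ be the set of points which differ from a point in the support of $f_S$ in at most one coordinate, that coordinate being far. An occurrence of $S$ uses about $\beta$ far primes. We show that two different occurrences share only $o(\beta)$ of them.

\begin{pro}\label{shared}
For typical $S$,
\[
X_S:=\sum_{0<|d|\le n/\mu_S}\PP\big(y,y+d\in\tilde C_S,\ \sh(y,y+d)\ge j+2\big)\le e^{-j/2}\mu_S.
\]
\end{pro}
\begin{proof}
Consider $y$ and $d$ counted in $X_S$. There are far primes $p_1,p_2$ and points $y',y''$, equal to $y$ outside these two coordinates, with $f_S(y')=f_S(y''+d)=1$.

We first choose primes to delete. Suppose $y'$ has $a'$ single and $b'$ multiple primes. By Proposition~\ref{size}, $0<|d|\le n^{b'+a'/2+o(m)}$. Medium and large primes satisfy $p^2\ge n^{1-o(1)}$, so at most $b'+a'/2+o(m)$ of them have $p^2\mid d$. By Lemma~\ref{rigid}, these include $b'-o(m)$ primes multiple at $y'$. Hence at least $a'/2-o(m)$ primes single at $y'$ satisfy $p^2\nmid d$, and $a'\ge m$. Only $o(m)$ of them are far, by (G4), and only $o(m)$ are multiple at $y''+d$, by Lemma~\ref{rigid}. Choose $k$ of the remaining ones.

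Choose $k$ primes in the same way with the roles of $y'$ and $y''+d$ exchanged, and let $D_0$ be the union of the two sets. The primes of $D_0$ are not far, satisfy $p^2\nmid d$, and are multiple neither at $y$ nor at $y+d$. Let $D_1$ and $D_2$ consist of those which are single at $y$ and at $y+d$, respectively. Then $D_0=D_1\cup D_2$ and $k\le|D_1|,|D_2|\le2k$. Put $D=D_0\cup\{p_1,p_2\}$. There are $O(Lm)$ primes below $L\sqrt n$, so the number of possible quadruples $(D_1,D_2,p_1,p_2)$ is $\ell^{O(k)}$.

Fix the quadruple and $d$. A prime in exactly one of $D_1,D_2$ must cover an element of $S^*$ in the corresponding window. This has probability at most $|S^*|/p^2\le\ell/\sqrt n$. A prime in $D_1\cap D_2$ has points $z,z'\in S^*$ with $z-z'\equiv d\not\equiv0\pmod{p^2}$. By (G2), this has probability at most
\begin{equation}\label{sidon}
(2\ell+1)\ell^3/p^2\le\ell^6/n.
\end{equation}
So the conditions on the coordinates in $D_0$ have probability at most $\ell^{O(k)}n^{-(|D_1|+|D_2|)/2}$.

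We turn to the coordinates outside $D$. Let $h_{S,D,i}$ be the sum of $\one_{w,Z}$ over those $D$-cells $w$ and multisets $Z$ for which $(w,|Z|,H_S)$ is admissible and the set covered by the primes $p\le n^5$ outside $D$ is a subset of $S$ missing at most $i+2$ elements. This covered set is determined by $(w,Z)$. By Fact~\ref{delete},
\[
\sum_{|J|=j}(h_{S,D,|D_1|}\chi_J)(y)\,(h_{S,D,|D_2|}\chi_J)(y+d)\ge1,
\]
where $J$ ranges over sets of far primes outside $D$. This condition is independent of the coordinates in $D$.

Put $\tn h^2=\sum_{|J|=j}\|h\chi_J\|_{H_S}^2$. We sum over $d$ using \eqref{pairs} with $2n/\mu_S\le H'\le3n/\mu_S$, and over $J$ using the Cauchy--Schwarz inequality. This gives
\[
(\mu_SX_S)^{1/2}\le\ell^{O(k)}\sum_D\sum_{i=k}^{2k}n^{-i/2}\tn{h_{S,D,i}}.
\]
Now sum over $S$ and apply the triangle inequality to $h_{S,D,i}$. By the remark after \eqref{binom}, a given $(w,Z)$ appears for at most $\ell^{O(k)}n^{i/2}$ sets $S$. For fixed $D$ and admissible $(w,M,H)$, Proposition~\ref{collision} and the Cauchy--Schwarz inequality give
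\[
\sum_{|Z|=M}\tn{\one_{w,Z}}\le\ell^{O(k)}e^{-j}\PP(w)+e^{-\gamma L^2\Delta}\rho(w).
\]
There are $\ell^{O(k)}$ choices of $(D,i,M,H)$. By \eqref{rho},
\[
\sum_S(\mu_SX_S)^{1/2}\le\ell^{O(k)}\big(e^{-j}+e^{O(\Delta)-\gamma L^2\Delta}\big)\le e^{-j/2}.
\]
Fact~\ref{markov} yields $X_S\le n^4e^{-j}\mu_S$ for typical $S$.
\end{proof}

\section{Equidistribution after averaging over far primes}\label{s:equi}

In this section, $D$ is a set of far primes. Let $A=A_{M,M'}$ be the event that exactly $M$ large primes outside $D$ are single, and exactly $M'$ of these are far. We first show that these two counts are equidistributed along arithmetic progressions.

\begin{lem}\label{count}
There is an absolute constant $\gamma_0>0$ with the following property. Let $H\ge e^{2.05\sqrt n}$, and let $q=Qp_1^2\cdots p_t^2$, where the $p_i$ are distinct large primes and $t\le m/1000$. For every class $X\subseteq\Omega$ modulo $q$,
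\[
\|\one_{X\cap A}-\PP(X\cap A)\|_H\le e^{-\gamma_0m}/q.
\]
\end{lem}
\begin{proof}
The set $F$ is constant on $X$. By Fourier inversion in the two counts, $\one_A$ is on $X$ an average, over $\theta,\theta'\in[-\pi,\pi]$, of unimodular multiples of functions $g=\prod_pg_p(y_p)$. The product is over the large primes outside $D$ which do not divide $q$. The factor $g_p$ equals $1$ if $p$ covers no element of this fixed set $F$. Otherwise it equals $e^{\mathrm i\theta'}$ for far $p$, and $e^{\mathrm i\theta}$ for the other $p$.

Put $H'=\lfloor H/q\rfloor\ge e^{0.03\sqrt n}$. The integers $0\le d<H$ with $y+d\in X$ form a progression of length $H'$ or $H'+1$, whose first term depends only on $y$ modulo $q$. Hence
\[
\Big\|\one_Xg-\frac{\EE g}q\Big\|_H\le\frac1q\Big\|\frac1{H'}\sum_{0\le d<H'}g(y+qd)-\EE g\Big\|+\frac2H.
\]
Choose independent $a_p\in\ZZ/p^2\ZZ$ with probabilities $|\hat g_p(a_p)|^2$, and put $\xi=q\sum_pa_p/p^2$ modulo $1$. Note that $\xi=0$ only if all $a_p$ vanish. By Parseval's identity and the bound for geometric sums, the square of the norm on the right is at most
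\[
e^{-0.02\sqrt n}+\operatorname{Prob}\big(0<\operatorname{dist}(\xi,\ZZ)<e^{-0.02\sqrt n}\big).
\]
It suffices to bound this probability by $e^{-\gamma m}$. Let $s=\lfloor m/1000\rfloor$. The product of the squares of any $s$ large primes is at most $e^{0.01\sqrt n}$. In particular, the event requires more than $s$ nonzero $a_p$.

With $\pi_p=|F|/p^2$, the probability of $a_p\ne0$ is $2\pi_p(1-\pi_p)(1-\cos\theta)$, or the same expression with $\theta'$ for far $p$. These probabilities have sum $O(\theta^2m+m/L)$. If $|\theta|\le\theta_0$, a small absolute constant, then \eqref{chernoff} gives the bound $e^{-s}$.

If $|\theta|>\theta_0$, choose $s$ primes in $(2\sqrt n,3\sqrt n)$ which do not divide $q$. For them $1/18\le\pi_p\le1/4$, so every value of $a_p$ has probability at most $1-\gamma$. Condition on all other $a_p$. Distinct choices of these $s$ variables give values of $\xi$ at distance at least $e^{-0.01\sqrt n}$. So at most one choice produces the event, and its probability is at most $(1-\gamma)^s$.
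\end{proof}

Next we add random points to the multiset. Given $w,M,M'$ and $r\ge1$, let $Z^+$ be a multiset of size $M+r$ in $F$. Let $g_{Z^+}(y)$ be $\one_{w\cap A}(y)$ times the probability that $Z_D(y)$, together with $r$ independent uniform elements of $F$, forms $Z^+$.

\begin{lem}\label{noise}
Let $(w,M,H)$ be admissible, $M\ge m/2$ and $r\ge\beta/4$. Then
\[
\sum_{Z^+}\|g_{Z^+}-\EE g_{Z^+}\|_H\le e^{-\gamma m/L}\PP(w)+e^{-\gamma L^2\Delta}\rho(w).
\]
\end{lem}
\begin{proof}
Give the powers of $F$ their uniform probability measures. For $u\in F^M$, let $\psi_y(u)=1/\pr(Z_D(y))$ if $y\in w\cap A$ and the entries of $u$ form $Z_D(y)$, and let $\psi_y(u)=0$ otherwise. Consider the symmetric function
\[
\delta=\delta_y=\frac1H\sum_{0\le d<H}\psi_{y+d}-\EE\psi_y
\]
on $F^M$. Let $\delta^+$ be the symmetrization of $\delta\otimes1$ on $F^{M+r}$. Then
\begin{align*}
\EE\|\delta^+\|^2&=\sum_{Z^+}\frac{\|g_{Z^+}-\EE g_{Z^+}\|_H^2}{\pr(Z^+)}
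\ge\Big(\sum_{Z^+}\|g_{Z^+}-\EE g_{Z^+}\|_H\Big)^2,\\
\EE\|\delta\|^2&\le\sum_{|Z|=M}\frac{\|\one_{w,Z}\|_H^2}{\pr(Z)}
\le\ell^{O(k)}\PP(w)^2+e^{-\gamma L^2\Delta}\rho(w)^2.
\end{align*}
In the second line we bounded a variance by a second moment, dropped the restriction to $A$, and used Proposition~\ref{collision} with $i=0$.

Let $t=\lfloor\eta m\rfloor$, where $\eta\le1/1000$ is a small absolute constant. Let $\delta^-$ be the function on $F^t$ obtained by integrating out the last $M-t$ variables of $\delta$. Write the Hoeffding decomposition $\delta(u)=\sum_{K\subseteq\{1,\ldots,M\}}\delta_{|K|}(u_K)$, where $\delta_i$ is symmetric and has mean zero in each of its $i$ variables. By orthogonality,
\[
\|\delta\|^2=\sum_i\binom Mi\|\delta_i\|^2,\quad
\|\delta^-\|^2=\sum_i\binom ti\|\delta_i\|^2,\quad
\|\delta^+\|^2=\sum_i\frac{\binom Mi^2}{\binom{M+r}i}\|\delta_i\|^2.
\]
Separating $i\le t$ from $i>t$, we get
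\begin{equation}\label{contraction}
\|\delta^+\|^2\le\binom Mt\|\delta^-\|^2+\Big(\frac M{M+r}\Big)^t\|\delta\|^2.
\end{equation}
Here $(M/(M+r))^t\le e^{-\gamma\eta m/L}$, which absorbs the factor $\ell^{O(k)}$.

It remains to estimate $\delta^-$. Integrating out the last $M-t$ variables of $\psi_y$ gives, at $z\in F^t$, the value
\[
\frac{|F|^t(M-t)!}{M!}\sum_{p_1,\ldots,p_t}\one_{w\cap A}(y)\prod_{i=1}^t\one\{p_i\text{ covers }z_i\}.
\]
The sum is over ordered tuples of distinct large primes outside $D$. For each tuple, split $w$ into its $Q\,\PP(w)$ classes modulo $Q$ and apply Lemma~\ref{count}. We obtain
\[
\big(\EE|\delta^-(z)|^2\big)^{1/2}\le e^{-\gamma_0m}\PP(w)\Big(\frac{|F|}{M-t}\sum_{p\text{ large}}p^{-2}\Big)^t\le e^{-\gamma_0m+O(t)}\PP(w).
\]
Since $\binom Mt\le e^{O(\eta\log(1/\eta))m}$, the first term in \eqref{contraction} has mean at most $e^{-\gamma_0m}\PP(w)^2$ when $\eta$ is small enough.
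\end{proof}

Let $f_S^D$ be $f_S$ times the indicator that at least $\beta/4$ primes of $D$ are single.

\begin{pro}\label{equi}
For typical $S$, the average of $\|\EE_Df_S^D-\EE f_S^D\|_{H_S}$ over all sets $D$ of far primes is at most $e^{-\gamma\beta}\mu_S$.
\end{pro}
\begin{proof}
Fix $D$. Given the coordinates outside $D$ and the number $r$ of single primes in $D$, the points of these primes are independent and uniform on $F$. By Fact~\ref{symmetry}, $\EE_Df_S^D$ is therefore a linear combination of the functions $g_{Z^+}$, indexed by tuples $(w,M,M',r,Z^+)$. The coefficient is the conditional probability of $r$ given $w$, so it lies in $[0,1]$.

Each tuple contributes to at most one $S$. A contributing tuple has $r\ge\beta/4\ge k$, so $(w,M,H_S)$ is admissible by Fact~\ref{delete}. It also has $M\ge m/2$, by (G4). There are $n^{O(1)}$ values of $(H_S,M,M',r)$. Lemma~\ref{noise} and \eqref{rho} give
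\[
\sum_S\|\EE_Df_S^D-\EE f_S^D\|_{H_S}\le e^{-\gamma m/L}.
\]
Average over $D$ and apply Fact~\ref{markov}.
\end{proof}

\section{The Poisson limit for successive visits}\label{s:poisson}

Fix a finite union $\Lambda\subseteq(0,\infty)$ of bounded intervals, of total length $t>0$. Constants in this section may depend on $\Lambda$. Let $S$ satisfy Propositions~\ref{size}, \ref{shared} and~\ref{equi}, and write $f=f_S$.

The set $\{d:d\mu_S\in\Lambda\}$ differs in $O(H_S)$ elements from a set $I\subseteq[0,n/\mu_S]$ which is a disjoint union of blocks of $H_S$ consecutive integers. Put
\[
N_g(y)=\sum_{d\in I}g(y+d),\qquad N=N_f.
\]
Then $\EE N=t+o(1)$. Define the normalized rates at which resampling destroys and creates an occurrence:
\[
f^-=\frac f{2\beta}\sum_{p\text{ far}}(1-\EE_pf),\qquad
f^+=\frac{1-f}{2\beta}\sum_{p\text{ far}}\EE_pf.
\]
They satisfy
\begin{equation}\label{generator}
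\cL f=2\beta(f^--f^+).
\end{equation}
When the other coordinates are fixed, $f$ and $f^+$ depend on a far coordinate $y_p$ only through $B_p$. For such a function $g$, we denote by $g^{(p)}$ its value after $y_p$ is changed so that $p$ becomes null.

\begin{lem}\label{rates}
Uniformly on $\Omega$, $f^-=(1+o(1))f$ and $f^+=o(1)$.
\end{lem}
\begin{proof}
Let $f(y)=1$. By (G2), all but $2\ell^3$ of the single far primes have a point covered by no other prime. For these, $1-\EE_pf=1-p^{-2}$. So the single primes contribute $(1+o(1))\beta$ to the sum defining $f^-$. A null prime contributes between $(|F|-|S^*|)/p^2$ and $|F|/p^2$. Since only $O(\beta)$ far primes are single and $|F|/p^2\le L^{-2}$,
\begin{equation}\label{null}
\sum_{p\text{ far and null}}|F|/p^2=(1+o(1))\beta.
\end{equation}
This proves the first claim.

Let $f(y)=0$. Then $\EE_pf\le f^{(p)}+|S^*|/p^2$, and the second terms have sum at most $1$. Suppose $f^{(p)}(y)=f^{(p')}(y)=1$ with $p\ne p'$. Both primes are single at $y$. The point of $p'$ lies in $S$ and stays covered when $p'$ is made null. So either it is the point of $p$, or it is still covered twice when $p$ is made null. For fixed $p$, (G2) leaves $O(\ell^3)$ choices of $p'$. Hence $f^+=O(\ell^3/\beta)$.
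\end{proof}

In the rest of the section, $g$ is one of $f$, $f^+$ and $f+f^+$. It takes values in $[0,1]$ and vanishes outside $\tilde C_S$. By \eqref{generator}, $\EE f^+=\EE f^-$, so $\EE N_g=O(1)$. Since $j=o(\beta)$ and $\sh\le n^5$, Proposition~\ref{shared} gives
\begin{equation}\label{offdiag}
\sum_{\substack{d,d'\in I\\ d\ne d'}}\EE\big[g(y+d)g(y+d')\sh(y+d,y+d')\big]=o(\beta)\big(1+\|N_g\|^2\big).
\end{equation}

Call $d,d'$ \emph{$p$-close} if $d-d'$ is congruent modulo $p^2$ to an integer in $(-n,n)$. This is necessary for $p$ to be single at both $y+d$ and $y+d'$. Suppose it holds and $p$ is far. For the $n$ values of $y_p$ with which $p$ covers an element of $[2n,3n)$ at $y+d$, the prime $p$ touches both points and is null at both. Therefore, for $p$-close $d,d'$,
\begin{equation}\label{close}
\frac n{p^2}\,\EE\big[g^{(p)}(y+d)g^{(p)}(y+d')\big]\le\EE\big[g(y+d)g(y+d')\one\{p\text{ touches both}\}\big].
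\end{equation}

\begin{lem}\label{dirichlet}
$\langle N_g,\cL N_g\rangle\le o(\beta)(1+\|N_g\|^2)+O(\beta\max g)$.
\end{lem}
\begin{proof}
The function $N_{g^{(p)}}$ does not depend on $y_p$, and $g=g^{(p)}$ unless $p$ is single. Let $s_p$ be the indicator that $p$ is single. Then
\[
\|(1-\EE_p)N_g\|^2\le\|N_g-N_{g^{(p)}}\|^2\le\|N_{gs_p}\|^2+\|N_{g^{(p)}s_p}\|^2.
\]
Expand both squares, apply \eqref{close} to the second, and sum over $p$. This gives
\[
\langle N_g,\cL N_g\rangle\le2\sum_{d,d'\in I}\EE\big[g(y+d)g(y+d')\sh(y+d,y+d')\big].
\]
The terms with $d\ne d'$ are covered by \eqref{offdiag}. On the support of $g$ there are $O(\beta)$ single far primes. Given $F$ and all traces, a null far prime touches $y$ with probability at most $8n/p^2$. So the terms with $d=d'$ contribute $O(\beta\max g)\EE N_g$.
\end{proof}

\begin{lem}\label{birth}
$\|N\|=O(1)$ and $\|N_{f^+}-t\|=o(1)$.
\end{lem}
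\begin{proof}
For a set $D$ of far primes, put $N^D=N_{f^D}$. Since $I$ is a union of blocks of length $H_S$, Proposition~\ref{equi} shows that the average over $D$ of $\|\EE_DN^D-\EE N^D\|$ is $O(e^{-\gamma\beta})$.

An occurrence counted by $N$ has $(1+o(1))\beta$ single far primes. So it is missed by $N^D$ for a fraction at most $e^{-\gamma\beta}$ of all sets $D$. Hence the average of $\|N-N^D\|^2\le\EE[(N-N^D)N]$ is at most $e^{-\gamma\beta}\|N\|^2$. Together these bounds give
\[
\|2^{-\cL}(N-\EE N)\|=O(e^{-\gamma\beta})(1+\|N\|).
\]
Let $\Pi$ be the spectral projection of $\cL$ onto the eigenvalues at most $\gamma_1\beta$, where $\gamma_1$ is a small absolute constant. Then
\[
\|\Pi N-\EE N\|=o(1)(1+\|N\|).
\]
By Lemma~\ref{dirichlet},
\begin{equation}\label{high}
\|N_g-\Pi N_g\|^2\le o(1)(1+\|N_g\|^2)+O(\max g).
\end{equation}
With $g=f$, the last two estimates imply $\|N\|=O(1)$, and so $\|\Pi N-t\|=o(1)$.

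By \eqref{generator},
\[
\Pi N_{f^+}=\Pi N_{f^-}-(2\beta)^{-1}\cL(\Pi N-t).
\]
The last term has norm $o(1)$, because $\cL\le\gamma_1\beta$ on the range of $\Pi$. By Lemma~\ref{rates}, $\|N_{f^-}-N\|=o(1)$. Hence $\|\Pi N_{f^+}-t\|=o(1)$. Now apply \eqref{high} with $g=f^+$, whose maximum is $o(1)$.
\end{proof}

Let $y^p$ be obtained from $y$ by replacing $y_p$ with an independent uniform residue. We say that $d\in I$ \emph{changes} if $f(y+d)\ne f(y^p+d)$.

\begin{lem}\label{double}
$\displaystyle\sum_{p\text{ far}}\ \sum_{d\ne d'}\PP(d\text{ and }d'\text{ both change})=o(\beta)$.
\end{lem}
\begin{proof}
Take $g=f+f^+$, so that $\|N_g\|=O(1)$. Fix a far $p$ and all coordinates except $y_p$. Let $V_d$ be the set of values of $y_p$ for which $f(y+d)\ne f^{(p)}(y+d)$. For these values, $p$ is single at $y+d$. We claim that
\begin{equation}\label{V}
|V_d|\le4n\,g^{(p)}(y+d).
\end{equation}
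This is clear if $f^{(p)}(y+d)=1$ or $V_d$ is empty. Otherwise, start from $y+d$ with $p$ made null. There are $|V_d|$ elements of $F$ which produce $f=1$ when added as the point of $p$. By Fact~\ref{symmetry}, any other null far prime can supply them as well. Only $O(\beta)$ far primes are single, so \eqref{null} applies and gives $(f^+)^{(p)}(y+d)\ge|V_d|/(4n)$.

If $d$ changes, then the old or the new residue belongs to $V_d$. So the conditional probability that $d$ and $d'$ both change is at most
\[
2|V_d||V_{d'}|/p^4+2|V_d\cap V_{d'}|/p^2.
\]
The prime $p$ is null at both $y+d$ and $y+d'$ with probability at least $1/2$. By \eqref{V}, the first term therefore contributes in total $O\big(\sum_{p\text{ far}}(n/p^2)^2\big)\|N_g\|^2=O(\beta/L^2)$.

In the second term, $V_d\cap V_{d'}$ is empty unless $d,d'$ are $p$-close. If $f^{(p)}$ vanishes at both points, then for $y_p\in V_d\cap V_{d'}$ we have $f(y+d)=f(y+d')=1$ and $p$ touches both. If $f^{(p)}=1$ at one of them, then \eqref{V} gives
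\[
|V_d\cap V_{d'}|\le4n\,g^{(p)}(y+d)g^{(p)}(y+d'),
\]
and we use \eqref{close}. In either case the total is bounded by a constant times the left side of \eqref{offdiag}.
\end{proof}

\begin{pro}\label{poisson}
For every integer $i\ge0$, $\PP(N=i)=e^{-t}t^i/i!+o(1)$.
\end{pro}
\begin{proof}
Let $\beta_p^+$ and $\beta_p^-$ be the numbers of $d\in I$ at which $f$ changes from $0$ to $1$ and from $1$ to $0$, respectively, on passing from $y$ to $y^p$. Let $h$ be a fixed bounded function on the integers. The pair $(y,y^p)$ is exchangeable, so
\[
\sum_{p\text{ far}}\EE\big[h(N(y^p))\beta_p^+\big]=\sum_{p\text{ far}}\EE\big[h(N(y))\beta_p^-\big].
\]
The right side equals $2\beta\,\EE[h(N)N_{f^-}]$. On the left, if $\beta_p^+>0$ then $N(y^p)=N(y)+1$ unless at least two elements change. By Lemma~\ref{double}, the left side equals $2\beta\,\EE[h(N+1)N_{f^+}]+o(\beta)$. Lemmas~\ref{rates} and~\ref{birth} now give
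\[
\EE[Nh(N)]=t\,\EE[h(N+1)]+o(1).
\]
Taking for $h$ the indicator of $\{i\}$, we get $i\,\PP(N=i)=t\,\PP(N=i-1)+o(1)$ for $i\ge1$. The laws of $N$ are tight, because $\EE N$ is bounded. The Poisson law with mean $t$ is the only probability distribution satisfying the limiting recursion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The words of length $n$ excluded in Propositions~\ref{size}, \ref{shared} and~\ref{equi} have total measure $O(n^{-2})$, and they do not depend on $\Lambda$. By the Borel--Cantelli lemma, for almost every $x$ the word $x\cut n$ is excluded for only finitely many $n$. Fix such an $x$, and let $S$ be the set of zeros of $x\cut n$.

By Proposition~\ref{size} and the choice of $H_S$, the number of $d$ with $d\mu_S\in\Lambda$ and $y+d\in C_S$ differs from $N$ by $O(1/n)$ in $L^1$. So this number has mean tending to $t$, and it vanishes with probability tending to $e^{-t}$. Kallenberg's criterion \cite{Ka} states that these two limits, for all finite unions $\Lambda$ of bounded intervals, imply convergence to the Poisson process of intensity one.
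\end{proof}

\section*{Appendix. Paths and cycles of primes}

\begin{proof}[Proof of Proposition~\ref{collision}]
If $y$ and $y+d$ both lie in $w$, then they have the same set $F$, which we now fix. The coordinates of the large primes are independent of this event. Hence the sum to be estimated equals
\[
\sum_dK_H(d)\,\PP(y,y+d\in w)\,R(d),
\]
where
\[
R(d)=\EE\Big[\frac{\one\{Z_D(y)=Z_D(y+d),\ |Z_D(y)|=M\}}{\pr(Z_D(y))}\sum_{|J|=i}\chi_J(y)\chi_J(y+d)\Big]
\]
and all traces are taken in $F$.

Let $U$ and $U'$ be the sets of large primes outside $D$ which are single at $y$ and at $y+d$. Denote their points by $u_p$ and $v_p$, respectively. For $p\in U\cap U'$ we have $u_p-v_p\equiv d\pmod{p^2}$. When $|U|=M$, the fraction in $R(d)$ equals $|F|^M/M!$ times the number of bijections $\psi:U'\to U$ with $u_{\psi(p)}=v_p$ for all $p$.

Condition on $U$, with $|U|=M$, and on the residues of the large primes outside $U$. The law of these data does not depend on $d$, and they determine each $\chi_J(y)$. The vector $u=(u_p)_{p\in U}$ is uniform on $F^U$. So the conditional mean of the fraction is the number of pairs $(u,\psi)$, divided by $M!$.

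The arrows $p\mapsto\psi(p)$ form paths and cycles. The paths start at the primes of $U'\setminus U$, which are known together with their points $v_p$. Along a path, each $u_p$ is determined by the preceding prime, and the path ends at the first prime which is null at $y+d$. The cycles lie in $U\cap U'$. Let $n_c(d)$ be the number of pairs $(u,\psi)$ with exactly $c$ cycles. We treat $c<k$ and $c\ge k$ separately.

\medskip
\emph{Few cycles.} For $\mathcal M\subseteq U$ with $|\mathcal M|=c$, let $\Aut(\mathcal M,d)$ be the number of pairs $(x,\omega)$ of the following kind. The vector $x=(x_p)_{p\in\mathcal M}$ consists of integers in $(-n,n)$ with $x_p\equiv d\pmod{p^2}$, and $\omega$ is a permutation of $\mathcal M$ which preserves $x$. The mean of $\Aut(\mathcal M,d)$ over a period in $d$ is at most
\[
n^{-c}\sum_\omega(2n)^{\#\text{cycles of }\omega}=n^{-c}\prod_{s=0}^{c-1}(2n+s)\le3^c.
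\]

Given $(u,\psi)$, order its cycles in one of $c!$ ways, and mark the least prime in each. Write the unmarked primes of $U$ in a row. First come the paths, in the order of their starting primes. Then come the cycles, each read from the successor of its marked prime. Record
\begin{itemize}
\item the set $\mathcal M$ of marked primes,
\item the row, for which there are $(M-c)!$ choices,
\item the numbers of unmarked primes in the cycles, with at most $\binom Mc$ choices,
\item for each cycle the point $v_p$ of its marked prime, with at most $n^c$ choices.
\end{itemize}
The record determines $u_p$ for every unmarked prime. For each cycle, it also determines the points $u_p$ and $v_p$ which its marked prime must have. It only remains to assign the marked primes to the cycles, subject to $u_p-v_p\equiv d\pmod{p^2}$. Grouping the assignments by the vector $x=(u_p-v_p)_{p\in\mathcal M}$, we see that there are at most $\Aut(\mathcal M,d)$ of them. Thus
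\[
\frac{n_c(d)}{M!}\le\frac{n^c}{c!^2}\sum_{|\mathcal M|=c}\Aut(\mathcal M,d).
\]

If a far prime $p$ touches both $y$ and $y+d$, then $d$ is congruent modulo $p^2$ to an integer in $(-4n,4n)$. This condition on $d$ has density at most $8/L^2$. Multiply its indicators over $p\in J\setminus\mathcal M$, and multiply the result by $\PP(y,y+d\in w)\Aut(\mathcal M,d)$. The factors have coprime periods, whose product is at most $Qn^{10(k+j)}\le H$ by the first condition in \eqref{admissible}. The mean of $\PP(y,y+d\in w)$ over a period is $\PP(w)^2$. By \eqref{kernel}, the average of the whole product with weights $K_H$ is at most
\[
2\,\PP(w)^2\,3^c\,(8/L^2)^{i-c}.
\]
Moreover, $\EE\sum_{|J|=i}\chi_J(y)\le(Cm/L)^i/i!$ for an absolute constant $C$. So the total contribution of $c<k$ is at most
\[
2\,\PP(w)^2\,\frac{(8Cm/L^3)^i}{i!}\sum_{c<k}\frac{(L^2nM)^c}{c!^3}.
\]
The middle factor is at most $e^{-2i}$ for $i\in\{0,j\}$, since $j\ge m/L^2$ and $L\to\infty$. The sum is at most $\ell^{O(k)}$, since $L^2nM\le\ell^{O(1)}k^3$. This gives the first term of the proposition.

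\medskip
\emph{Many cycles.} Now we bound $\chi_J(y+d)$ by $1$ and use $\EE\sum_J\chi_J(y)\le e^{O(m)}$.

The event $y,y+d\in w$ requires $p^2\mid d$ for all $p\in\mathcal B$, and it fixes the residues of these primes. A prime $p\in\mathcal A$ must cover an element of $Y$ in both windows. As in \eqref{sidon}, this has probability at most $\ell^6/n$ if $p^2\nmid d$. Otherwise it has probability at most $|Y|/p^2=O(n^{-1/2})$. Hence
\[
\PP(y,y+d\in w)\le\ell^{O(m)}n^{-a-b}\sum_{\mathcal X\subseteq\mathcal A}n^{|\mathcal X|/2}\,\one\{p^2\mid d\text{ for all }p\in\mathcal B\cup\mathcal X\}.
\]

By a \emph{scheme} we mean a family of $c$ disjoint oriented cycles in $U$, together with a sequence of nonempty lists which partition the rest of $U$. A scheme can be produced by ordering $U$, cutting the row into blocks, and closing the last $c$ blocks into cycles. Each arises at least $c!$ times in this way, so there are at most $2^MM!/c!$ schemes. The set of schemes does not depend on $d$.

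Every pair $(u,\psi)$ defines a scheme, whose lists are its paths without their starting primes. For given $d$, a scheme comes from at most $n^c$ pairs, because one value $u_p$ on each cycle determines everything. It comes from no pair unless every cycle admits integers $x_p\in(-n,n)$ with $x_p\equiv d\pmod{p^2}$ and $\sum x_p=0$. For a cycle of length $r$, this confines $d$ to at most $(2n)^{r-1}$ classes modulo the product of the squares of its primes.

Fix $\mathcal X$ and a scheme. Regard each prime of $\mathcal X$ as an additional cycle of length one. Its condition $p^2\mid d$ is then of the same form. We have $c'=c+|\mathcal X|$ cycles, of total length at most $a+M$, and $k\le c'\le a+M$. Select the
\[
s=\Big\lfloor c'\Big(\frac12+\frac k{4(a+M)}\Big)\Big\rfloor
\]
shortest ones. Their total length $r$ is at most $s(a+M)/c'\le(a+M)/2+k/4$. By the second condition in \eqref{admissible}, $H\ge n^{b+r}$.

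The selected cycles and the primes of $\mathcal B$ confine $d$ to at most $(2n)^{r-s}$ classes, to a modulus of size at least $(n/\ell)^{b+r}$. By \eqref{kernel}, these classes have total $K_H$-weight at most $\ell^{O(m)}n^{-b-s}$. Summing over the schemes and using \eqref{binom}, we find that the given $\mathcal X$ and $c$ contribute at most
\[
\ell^{O(m)}\,n^{-a-b+|\mathcal X|/2}\cdot\frac{2^Mn^c}{c!}\cdot n^{-b-s}\le\ell^{O(m)}\rho(w)^2\,n^{c'/2-s}.
\]
Finally,
\[
\frac{c'}2-s\le1-\frac{k^2}{4(a+M)},\qquad \frac{k^2\ell}m\ge L^2\Delta.
\]
There are $2^{O(m)}$ choices of $\mathcal X$ and $c$, and $m\log\ell=o(\Delta)$. So the total contribution of $c\ge k$ is at most $e^{-\gamma L^2\Delta}\rho(w)^2$.
\end{proof}

\end{document}
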